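\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\title{Finite-state presentations of the monoid of queue actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cQ}{{\mathcal Q}}
\renewcommand{\bar}{\overline}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\amb}{\mathsf{amb}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\mem}{\mathsf{mem}}
\newcommand{\full}{\mathsf{full}}

\begin{document}
\maketitle

\begin{abstract}
Huschenbett, Kuske, and Zetzsche proved that the monoid of queue actions is
not Thurston-automatic and asked whether its Cayley graph is automatic under
some other encoding. We show that any such encoding is exponentially
distorted: for every $m$, some code of length $O(m)$ denotes an action whose
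written word changes its letter at least $2^m$ times. The same holds for
asynchronous transducers and for tree automata. In contrast, an undistorted
encoding exists if the set of codes need not be regular. Finally, we prove
that the first-order theory of the Cayley graph is not elementary. Whether an
exponentially distorted automatic presentation exists remains open.
\end{abstract}

\section{Introduction}

The transformations that a program can apply to its storage form a monoid,
and appending an instruction to the program is a step in the Cayley graph of
this monoid. For a counter or a stack, the transformations can be encoded by
words so that a finite automaton performs each step. This paper asks how far
the same is possible for a queue. The corresponding monoid $\cQ$ was
introduced by Huschenbett, Kuske, and Zetzsche~\cite{HKZ14}. They proved that
$\cQ$ is not Thurston-automatic, which rules out encodings of an element by
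one of its factorizations into generators. They left open whether $\cQ$ is
Cayley graph automatic in the sense of~\cite{KKM11}, where the encoding is
arbitrary. Abu Zaid and K\"ocher~\cite{AK18} showed that the first-order
theory of the Cayley graph is decidable, so that undecidability cannot serve
as an obstruction. They left open both the automaticity of the graph and the
complexity of its theory.

Our main result (Theorem~\ref{T-main}) in section~\ref{S-rational} applies to
arbitrary injective encodings, and it allows asynchronous transducers for the
multiplication. It states that, in any such presentation, codes of length $n$
denote elements of length $2^{\Omega(n)}$. The theorem of~\cite{HKZ14} is the
special case of factorizations, where this length is $O(n)$. Moreover, the
long elements we find have exponentially many letter changes. Hence neither
binary run-length encodings nor explicitly written straight-line programs can
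give a presentation. It also follows that the Cayley graph together with the
relation ``has the same length as'' has no automatic presentation at all.
Section~\ref{S-tree} extends the main result to tree automata.

As in~\cite{HKZ14}, the proof counts predecessors in the Cayley graph. The
argument there depends on knowing the codes of certain elements, and this
knowledge is not available here. Instead, sections~\ref{S-graph}
and~\ref{S-ambiguous} single out predecessors by a cancellation property that
is visible in the graph itself. Their number is unbounded, but at most
logarithmic in the length of the element. On the other hand, an unbounded
quantity that is counted by a finite automaton grows at least linearly in the
length of the code. For groups, a comparable notion of distortion is the
Cayley distance function of Berdinsky and Trakuldit~\cite{BT18}. Berdinsky,
Elder, and Taback~\cite{BET20} derive lower bounds for it, up to linear ones,
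from Dehn functions and from the lack of a finite presentation.

Section~\ref{S-nonregular} shows that the lower bound is caused by the
regularity of the set of codes: without this requirement, synchronous
automata can multiply codes of linear length. In section~\ref{S-theory}, we
prove that the first-order theory of the Cayley graph has no elementary
decision procedure (Theorem~\ref{T-theory}). Thus the non-elementary running
time of the procedure from~\cite{AK18} cannot be avoided.

We do not settle whether $\cQ$ is Cayley graph automatic. The remaining case
is that of presentations whose distortion is at least exponential.

\section{Preliminaries}

For a word $u$, we write $u[i]$ for its $i$-th letter and $u[1..i]$ for its
prefix of length~$i$. A word $w$ \emph{follows} the number $k$ in $u$ if
$u[1..k]\,w$ is a prefix of~$u$. A \emph{border} of $u$ is a word that is both
a prefix and a suffix of~$u$. By $\alt(u)$ we denote the number of positions
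$i<|u|$ with $u[i]\neq u[i+1]$.

A relation on $\Gamma^*$ is \emph{rational} if it is accepted by a finite
transducer, and a partial function is rational if its graph is. Rational
relations are closed under composition and under restriction to regular sets,
and preimages of regular sets under them are regular. We use two further
standard facts~\cite{Ber79,Eil74}.
\begin{itemize}
\item \emph{Nivat's theorem.} Every rational relation has the form
  $\{(\alpha(z),\beta(z))\mid z\in K_0\}$, where $K_0\subseteq\Delta^*$ is
  regular and the morphisms $\alpha,\beta\colon\Delta^*\to\Gamma^*$ map each
  letter to a letter or to $\varepsilon$.
\item \emph{The cross-section theorem.} If $K_0$ is regular and $\alpha$ is a
  morphism, then $\alpha$ maps some regular $K\subseteq K_0$ bijectively onto
  $\alpha(K_0)$.
\end{itemize}
The \emph{convolution} $x\otimes y$ of two words is obtained by writing one on
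top of the other and padding the shorter one with a new symbol $\diamond$. A
relation is \emph{synchronous} if the convolutions of its pairs form a regular
language. Synchronous relations are rational and closed under composition.

Our finite automata may have parallel transitions with the same label. A
\emph{run} is a sequence of transitions, so parallel transitions give rise to
different runs.

\section{The Cayley graph}
\label{S-graph}

Fix a finite alphabet $A$ and two distinct letters $a,b\in A$. Let
$\bar A=\{\bar c\mid c\in A\}$ be a copy of $A$ and $\Sigma=A\cup\bar A$. The
letters of $\Sigma$ act from the right on $A^*\cup\{\bot\}$. The letter $c$
appends $c$ to a word. The letter $\bar c$ deletes the first letter of a word
that starts with $c$ and sends all other words to $\bot$. All letters fix
$\bot$. The \emph{monoid of queue actions} $\cQ$ is generated by these
transformations. We use words over $\Sigma$ to denote its elements and write
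$\bar w$ for the barred copy of $w\in A^*$. The \emph{Cayley graph} has vertex
set $\cQ$ and, for each $s\in\Sigma$, the edge relation
$\{(q,qs)\mid q\in\cQ\}$.

An \emph{overlap} of a pair $(u,v)$ of words over $A$ is a number $k\le|u|$
such that $u[1..k]$ is a suffix of $v$. The set of overlaps is denoted
$O(u,v)$; it always contains~$0$. The following is all we need to know
about~$\cQ$.

\begin{proposition}[{\cite[Theorems 4.3 and 5.5]{HKZ14}}]\label{P-triples}
  The elements of $\cQ$ can be identified with the triples $(u,v,k)$, where
  $u,v\in A^*$ and $k\in O(u,v)$, such that $1=(\varepsilon,\varepsilon,0)$
  and, for all $w\in A^*$,
  \begin{align*}
    (u,v,k)\,w &= (uw,v,k)\,,\\
    (u,v,k)\,\bar w &=
      \bigl(u,\,vw,\,\max\{\ell\in O(u,vw)\mid \ell\le k+|w|\}\bigr)\,.
  \end{align*}
\end{proposition}

\noindent
In the notation of~\cite{HKZ14}, the normal form
$\bar x\langle y,\bar y\rangle z$ corresponds to the triple $(yz,xy,|y|)$. For
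$q=(u,v,k)$, we call $\pi(q)=u$ the \emph{written word} and $|q|=|u|+|v|$ the
\emph{length} of $q$. Every word over $\Sigma$ that denotes $q$ has length
$|q|$.

If $p\,\bar w=p'\,\bar w$, then $p$ and $p'$ agree in their first two
components. The next lemma describes which overlaps are merged in this way.

\begin{lemma}\label{L-merge}
  Let $k<k'$ be overlaps of $(u,v)$ and $w\in A^*$. Then
  $(u,v,k)\,\bar w=(u,v,k')\,\bar w$ if and only if $w$ follows no overlap
  $\ell\in O(u,v)$ with $k<\ell\le k'$ in $u$.
\end{lemma}

\begin{proof}
  By Prop.~\ref{P-triples}, the two products are equal if and only if
  $O(u,vw)$ contains no number $\ell+|w|$ with $k<\ell\le k'$. Furthermore,
  $\ell+|w|\in O(u,vw)$ holds precisely if $\ell\in O(u,v)$ and $w$ follows
  $\ell$ in $u$.\qed
\end{proof}

\noindent
We also need the periodicity argument by which Knuth, Morris, and
Pratt~\cite{KMP77} bound the delay of their string matching algorithm.

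\begin{lemma}\label{L-growth}
  If $k<k'<k''$ are overlaps of $(u,v)$ and $u[k+1]\neq u[k'+1]$, then
  $k''>k+k'$.
\end{lemma}

\begin{proof}
  The words $u[1..k]$ and $u[1..k']$ are borders of $u[1..k'']$. Hence the
  latter word has the periods $k''-k$ and $k''-k'$. Suppose $k''\le k+k'$ and
  put $i=k+k'+1-k''\ge1$. Then $i+(k''-k)=k'+1$ and $i+(k''-k')=k+1$, and both
  numbers are at most $k''$. Thus $u[k'+1]=u[i]=u[k+1]$, a contradiction.\qed
\end{proof}

\section{Ambiguous elements}
\label{S-ambiguous}

A pair $(u,v)$ can have as many as $|u|+1$ overlaps, but by
Lemma~\ref{L-growth}, the letter that follows them changes only
logarithmically often. In this section, we detect these changes in the Cayley
graph.

\begin{definition}
  An element $p\in\cQ$ is \emph{ambiguous} if, for every $c\in A$, there is
  $p'\neq p$ with $p'\,\bar c=p\,\bar c$. For $q\in\cQ$, let $\amb(q)$ be the
  number of ambiguous elements $p$ with $p\,\bar{bb}=q$.
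\end{definition}

\begin{lemma}\label{L-ambiguous}
  Let $p=(u,v,k)\in\cQ$, and let $k'$ be the least overlap of $(u,v)$ greater
  than $k$, if there is one.
  \begin{enumerate}[(1)]
  \item If $p$ is ambiguous and $k<|u|$, then $k'$ exists and the letter
    $u[k+1]$ does not follow $k'$ in $u$.
  \item If $k'$ exists, $0<k<k'<|u|$, and $u[k+1]\neq u[k'+1]$, then $p$ is
    ambiguous.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), let $c=u[k+1]$. There is an overlap $\ell\neq k$ with
  $(u,v,\ell)\,\bar c=p\,\bar c$. Since $c$ follows $k$, Lemma~\ref{L-merge}
  excludes $\ell<k$. Hence $k'$ exists and $k<k'\le\ell$. By the same lemma,
  $c$ does not follow $k'$.

  For (2), let $c\in A$. If $c=u[k+1]$, then $(u,v,k')\,\bar c=p\,\bar c$ by
  Lemma~\ref{L-merge}. Otherwise, the lemma gives
  $(u,v,\ell)\,\bar c=p\,\bar c$ for the greatest overlap $\ell<k$, which
  exists since $k>0$.\qed
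\end{proof}

\begin{example}
  For $u=aaabaaa$, we have $O(u,u)=\{0,1,2,3,7\}$. The first four overlaps are
  followed by $a$, $a$, $a$, and $b$, respectively. The element $(u,u,k)$ is
  ambiguous for $k\in\{2,3,7\}$, but not for $k\in\{0,1\}$.
\end{example}

\begin{proposition}\label{P-amb}
  \begin{enumerate}[(1)]
  \item The function $\amb$ is unbounded.
  \item If $m\ge1$ and $\amb(q)\ge 2m+3$, then $\alt(\pi(q))\ge2^m$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), we use instances of the Zimin words. Let $y_0=a$ and
  $y_i=y_{i-1}c_iy_{i-1}$, where $c_i=a$ for odd $i$ and $c_i=b$ for even $i$.
  Fix $n\ge2$ and put $u=y_n$. For $0\le i<n$, the number $|y_i|$ is an
  overlap of $(u,u)$ that is followed by $c_{i+1}$. Hence, for each
  $0\le i\le n-2$, there are consecutive overlaps $k<k'$ with
  $|y_i|\le k<k'\le|y_{i+1}|<|u|$ that are followed by different letters. By
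  Lemma~\ref{L-ambiguous}(2), this yields $n-1$ distinct ambiguous elements
  $(u,u,k)$. The word $u$ starts with $a$ and does not contain $bb$, so
  $O(u,ubb)=\{0\}$. Therefore, multiplication by $\bar{bb}$ sends all these
  elements to $q=(u,ubb,0)$, and $\amb(q)\ge n-1$.

  For (2), let $u=\pi(q)$. There are a word $v$ and overlaps
  $d_1<\dots<d_{2m+3}$ of $(u,v)$ such that all $(u,v,d_i)$ are ambiguous. Let
  $i\le2m+1$, and let $d_i'$ be the least overlap greater than $d_i$. Then
  $d_i'\le d_{i+1}<d_{i+2}\le|u|$. Lemma~\ref{L-ambiguous}(1) gives
  $u[d_i+1]\neq u[d_i'+1]$, and Lemma~\ref{L-growth} gives
  \[
    d_{i+2}>d_i+d_i'>2d_i\,.
  \]
  Put $w_i=u[1..d_i]$. Since $w_i$ is a border of $w_{i+2}$ of less than half
  its length, we have $\alt(w_{i+2})\ge2\,\alt(w_i)$. Moreover, $w_3$ contains
  the distinct letters $u[d_1+1]$ and $u[d_1'+1]$, so $\alt(w_3)\ge1$.
  Consequently, $\alt(u)\ge\alt(w_{2m+3})\ge2^m$.\qed
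\end{proof}

\section{Rational presentations}
\label{S-rational}

\begin{definition}
  An \emph{encoding} of $\cQ$ is a bijection $\nu\colon L\to\cQ$, where
  $L\subseteq\Gamma^*$ for some finite alphabet $\Gamma$. The words in $L$ are
  called \emph{codes}. For $s\in\Sigma$, the \emph{multiplier}
  $f_s\colon L\to L$ is defined by $\nu(f_s(x))=\nu(x)\,s$. The encoding is a
  \emph{rational presentation} if all multipliers are rational, and an
  \emph{automatic presentation} if all of them are synchronous.
\end{definition}

\noindent
In either case, $L$ is regular, being the domain of a multiplier. By closure
under composition, neither notion depends on the finite generating set. The
monoid $\cQ$ is \emph{Cayley graph automatic} if it has an automatic
presentation. For automatic presentations, injectivity is no restriction,
since one can pass to the length-lexicographically least code of each
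element.

\begin{theorem}\label{T-main}
  Let $\nu\colon L\to\cQ$ be a rational presentation. There is a constant $C$
  such that, for every $m\ge1$, some code $x\in L$ satisfies
  \[
    |x|\le Cm \qquad\text{and}\qquad |\nu(x)|>\alt(\pi(\nu(x)))\ge2^m\,.
  \]
  In particular, the \emph{distortion}
  $n\mapsto\max\{|\nu(x)|\mid x\in L,\ |x|\le n\}$ is $2^{\Omega(n)}$.
\end{theorem}

\noindent
Before the proof, we show that $\amb$ is counted by a finite automaton and
that such an automaton attains large values on short words. Let $\#$ be a
letter outside $\Gamma$.

\begin{lemma}\label{L-count}
  Let $f$ be a rational partial function on $\Gamma^*$ such that every word
  has finitely many preimages. Then there is a finite automaton that has
  exactly $|f^{-1}(x)|$ accepting runs on $x\#$, for every $x\in\Gamma^*$.
\end{lemma}

\begin{proof}
  Choose $K_0$, $\alpha$, and $\beta$ for the graph of $f$ by Nivat's theorem,
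  and $K\subseteq K_0$ by the cross-section theorem. Since
  $\beta(z)=f(\alpha(z))$ for $z\in K$, we have
  $|f^{-1}(x)|=|K\cap\beta^{-1}(x)|$. Let $\cB$ be a deterministic automaton
  for $K$ in which every state lies on an accepting run. Call a path in $\cB$
  \emph{silent} if $\beta$ erases its label. A nonempty silent cycle would
  give some word infinitely many preimages. Hence there are only finitely many
  silent paths.

  The new automaton has the states and the initial state of $\cB$, and one
  additional state, which is its only final state. For each path of $\cB$ from
  $r$ to $r'$ that consists of a silent path and one further transition, with
  a label $e$ such that $\beta(e)\in\Gamma$, it has a transition from $r$ to
  $r'$ labeled $\beta(e)$. For each silent path from $r$ to a final state of
  $\cB$, it has a transition from $r$ to the new state labeled $\#$. Every
  accepting run of $\cB$ factorizes uniquely into paths of the first kind
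  followed by one path of the second kind. So the accepting runs on $x\#$
  correspond bijectively to the words in $K\cap\beta^{-1}(x)$.\qed
\end{proof}

\begin{lemma}\label{L-amb-counted}
  Let $\nu\colon L\to\cQ$ be a rational presentation. There is a finite
  automaton whose number of accepting runs on $x\#$ is $\amb(\nu(x))$ for
  $x\in L$ and $0$ for $x\in\Gamma^*\setminus L$.
\end{lemma}

\begin{proof}
  Let $c\in A$. Since $|p\,\bar c|=|p|+1$, every word has finitely many
  preimages under $f_{\bar c}$. So Lemma~\ref{L-count} applies to
  $f_{\bar c}$. The set $M_c$ of words with at least two preimages is then
  regular: run two copies of the automaton in parallel and record whether they
  have used different transitions. The set of codes of ambiguous elements is
  \[
    M=\bigcap_{c\in A}f_{\bar c}^{-1}(M_c)
  \]
  and hence regular. It remains to apply Lemma~\ref{L-count} to the
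  restriction of $f_{\bar b}\circ f_{\bar b}$ to~$M$.\qed
\end{proof}

\noindent
It is known that an unbounded number of runs grows at least linearly; see
Weber and Seidl~\cite{WS91} for words and~\cite{GLN25} for trees. We include a
short proof, whose first step is Bondy's argument from~\cite{Bon72}.

\begin{lemma}\label{L-shrink}
  Let $\cA$ be a finite automaton with $d$ states, and let $n\ge1$. If $\cA$
  has at least $n$ accepting runs on $x\#$ for some $x\in\Gamma^*$, then this
  also holds for some $x\in\Gamma^*$ with $|x|\le 2^{d^2}n$.
\end{lemma}

\begin{proof}
  Fix $n$ distinct accepting runs on $x\#$. As long as two of them use the
  same transitions at all marked positions, mark a position where they differ.
  Each mark increases the number of classes of runs that agree at the marked
  positions. So at most $n-1$ marks distinguish all the runs. Mark the last
  position as well, and write
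  \[
    x\#=z_1\gamma_1\,z_2\gamma_2\dots z_t\gamma_t\,,
  \]
  where $\gamma_1,\dots,\gamma_t$ are the marked letters, $t\le n$, and
  $\gamma_t=\#$.

  For $z\in\Gamma^*$, let $T(z)$ be the set of pairs of states that are
  connected by a path labeled $z$. Then $T(zz')$ is determined by $T(z)$ and
  $T(z')$. If $|z|\ge2^{d^2}$, two prefixes of $z$ have the same image under
  $T$, and $z$ can be shortened without changing $T(z)$. So we can replace
  each $z_i$ by a word $z_i'$ with $T(z_i')=T(z_i)$ and $|z_i'|<2^{d^2}$. Each
  of the $n$ runs gives an accepting run on the new word with the same
  transitions at the marked positions. These $n$ runs are distinct.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-main}]
  Let $d$ be the number of states of the automaton from
  Lemma~\ref{L-amb-counted}, and let $m\ge1$. By Prop.~\ref{P-amb}(1), this
  automaton has at least $2m+3$ accepting runs on some word $x\#$. By
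  Lemma~\ref{L-shrink}, we can assume
  $|x|\le2^{d^2}(2m+3)\le 5\cdot2^{d^2}m$. Then $x\in L$ and
  $\amb(\nu(x))\ge2m+3$. Now Prop.~\ref{P-amb}(2) yields
  $\alt(\pi(\nu(x)))\ge2^m$.\qed
\end{proof}

\begin{remark}
  A Thurston-automatic structure gives an automatic presentation in which
  $\nu$ is the restriction of a morphism. Its distortion is $O(n)$, so
  Theorem~\ref{T-main} contains \cite[Theorem~10.2]{HKZ14}.

  The theorem also excludes encodings that do compress. If a code lists the
  maximal blocks of equal letters of $\pi(q)$, with their lengths in any
  notation, then its length is at least $\alt(\pi(q))$. A straight-line
  program in Chomsky normal form for a word of length $2^m$ or more has at
  least $m$ nonterminals, and listing its rules with distinct names for them
  takes $\Omega(m\log m)$ symbols. Neither length is $O(m)$ for the elements
  provided by the theorem.
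\end{remark}

\begin{corollary}
  The Cayley graph of $\cQ$, expanded by the relation
  $\{(p,q)\mid |p|=|q|\}$, is not an automatic structure.
\end{corollary}

\begin{proof}
  Suppose $\nu\colon L\to\cQ$ is an automatic presentation for which the
  relation $|\nu(x)|=|\nu(y)|$ is accepted by a synchronous automaton with $d$
  states. Its classes are finite. Hence related codes differ in length by at
  most $d$, since otherwise one could pump the padded part of their
  convolution. There are at least $2^n$ elements of length $n$ and at most
  $(|\Gamma|+1)^\ell$ codes of length at most $\ell$. So some element of
  length $n$ has a code of length at least $n/\log_2(|\Gamma|+1)$. Therefore,
  $|x|\ge|\nu(x)|/\log_2(|\Gamma|+1)-d$ for all $x\in L$. This contradicts
  Theorem~\ref{T-main}.\qed
\end{proof}

\section{Tree-automatic presentations}
\label{S-tree}

A \emph{tree} over $\Gamma$ is a map $t$ from a nonempty, finite,
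prefix-closed subset of $\{0,1\}^*$ to $\Gamma$, and $|t|$ is its number of
nodes. The convolution of two trees is defined on the union of their domains,
with $\diamond$ for missing labels. A \emph{tree-automatic presentation} is a
bijection $\nu$ from a regular set of trees onto $\cQ$ such that the
convolution of each multiplier is a regular set of trees. Every relation that
is first-order definable in the Cayley graph then has a regular convolution as
well~\cite{Blu99}.

\begin{theorem}
  Let $\nu$ be a tree-automatic presentation. There is a constant $C$ such
  that, for every $m\ge1$, some code $t$ satisfies $|t|\le Cm$ and
  $\alt(\pi(\nu(t)))\ge2^m$.
\end{theorem}

\begin{proof}
  Ambiguity is first-order definable. So there is a bottom-up tree automaton
  $\cB$ that accepts exactly the trees $s\otimes t$ such that $\nu(s)$ is
  ambiguous and $\nu(s)\,\bar{bb}=\nu(t)$. Let $n=2m+3$. By
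  Prop.~\ref{P-amb}(1), there are a tree $t$ and distinct trees
  $s_1,\dots,s_n$ such that $\cB$ accepts all $s_i\otimes t$.

  The \emph{piece} of $s_i$ at a node $x$ of $t$ consists of the label of
  $s_i\otimes t$ at $x$ and the subtrees of $s_i\otimes t$ at those children
  of $x$ that do not belong to $t$. The tree $s_i$ is determined by its
  pieces. As in Lemma~\ref{L-shrink}, we can mark at most $n-1$ nodes of $t$
  whose pieces distinguish all the $s_i$. Mark the root as well, and close the
  set of marked nodes under lowest common ancestors. Now at most $2n$ nodes
  are marked. The unmarked nodes form at most $4n$ connected parts. At most
  one marked node has its parent in a given part, so each part is a tree or a
  context with one hole.

  An \emph{expansion} of a part $P$ is a tree or context over the alphabet of
  $\cB$ whose second track, with the padding removed, is $P$. The \emph{type}
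  of a tree $P$ is the set of states that $\cB$ can reach at the root of an
  expansion of $P$. The type of a context $P$ is the set of pairs of states
  that $\cB$ can assume at the hole and at the root of an expansion of $P$.
  There are finitely many types. Replace each part by a smallest nonempty tree
  or context, respectively, of the same type. The resulting tree $t'$ has size
  $O(n)$, with a constant that depends only on $\cB$.

  By the definition of types, an accepting run on $s_i\otimes t$ can be
  changed within the parts into an accepting run on a tree with second track
  $t'$ and with the same pieces at the marked nodes. Being accepted, this tree
  has the form $s_i'\otimes t'$. The trees $s_1',\dots,s_n'$ are distinct.
  Hence $t'$ is a code with $\amb(\nu(t'))\ge2m+3$, and Prop.~\ref{P-amb}(2)
  applies.\qed
\end{proof}

\section{Non-regular sets of codes}
\label{S-nonregular}

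The proofs above shorten a code and use that the result is again a code.
Elder and Taback~\cite{ET14} studied presentations of groups in which the set
of codes need not be regular. For $\cQ$, this relaxation removes the
distortion. The construction maintains the bit vector of the Shift-And
algorithm~\cite{BG92}, together with a second vector that allows the pattern
to grow.

\begin{proposition}
  There is an encoding $\nu\colon L\to\cQ$ such that
  \begin{enumerate}[(1)]
  \item $|\nu(x)|/2<|x|\le|\nu(x)|+1$ for all $x\in L$,
  \item $L$ is decidable in logarithmic space, and
  \item each multiplier is the restriction to $L$ of a synchronous partial
    function.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $E(u,v)$ be the set of numbers $j\le|v|$ such that $u$ is a suffix of
  $v[1..j]$. The code of $(u,v,k)$ has the positions
  $0,1,\dots,\max(|u|,|v|)$. Position $i$ carries the letters $u[i]$ and
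  $v[i]$, if they exist, and three bits that tell whether $i=k$, whether
  $i\in O(u,v)$, and whether $i\in E(u,v)$. Claim (1) is immediate, and direct
  comparison of letters gives (2). For $c\in A$, we have
  \begin{align*}
    E(uc,v)&=\{j+1\mid j\in E(u,v),\ c\text{ follows }j\text{ in }v\}\,,\\
    O(uc,v)&=O(u,v)\cup\{|u|+1\mid |v|\in E(uc,v)\}\,,\\
    O(u,vc)&=\{0\}\cup
       \{\ell+1\mid \ell\in O(u,v),\ c\text{ follows }\ell\text{ in }u\}\,,\\
    E(u,vc)&=E(u,v)\cup\{|v|+1\mid |u|\in O(u,vc)\}\,.
  \end{align*}
  Together with Prop.~\ref{P-triples}, these equations define the code of $qs$
  from the code of $q$, for each $s\in\Sigma$. They make sense for arbitrary
  bit vectors in place of $O(u,v)$ and $E(u,v)$, and they are first-order
  conditions on the convolution of the two words. Hence they define
  synchronous partial functions.\qed
\end{proof}

\section{The first-order theory}
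\label{S-theory}

So far, we only counted overlaps. In this section, we use the way they are
merged by different words.

\begin{theorem}\label{T-theory}
  The first-order theory of the Cayley graph of $\cQ$ is not elementary
  recursive.
\end{theorem}

\noindent
We reduce from the theory $\Omega$ of finite types. Let $D_0=\{0,1\}$, and let
$D_{i+1}$ be the power set of $D_i$. Variables $x^i$ of type $i$ range over
$D_i$. The formulas of $\Omega$ are built from $0\in x^1$, $1\in x^1$, and
$x^i\in y^{i+1}$ by Boolean connectives and quantifiers. By a theorem of
Meyer, the set of true sentences is not elementary recursive;
see~\cite{Sta79,Vor04}. Representing iterated power sets by trees of bounded
depth is a standard technique, cf.~\cite{CH90}. Words with prescribed
continuations of their borders are also used in~\cite{AK18}, for the decision
procedure.

Fix $r\ge1$. For $0\le h\le r+2$, define an equivalence relation on $\cQ$ by
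\[
  p\sim_h p'\quad\Longleftrightarrow\quad
  p\,\bar{a^jb}=p'\,\bar{a^jb}\ \text{ for all $j$ with $h<j\le r+2$}\,.
\]
Then $\sim_h$ refines $\sim_{h+1}$, and $\sim_{r+2}$ has only one class. For
$q\in\cQ$, let $X_q$ be the finite set $\{p\mid p\,\bar{bbb}=q\}$. If $X_q$ is
nonempty, we obtain a finite rooted tree $T_q$, unordered and of arbitrary
degree. Its nodes of \emph{level} $h$ are the classes of $\sim_h$ on $X_q$,
and the children of such a node are the nodes of level $h-1$ that it contains.
All leaves of $T_q$ have level $0$, that is, depth $r+2$.

\begin{lemma}\label{L-trees}
  Every finite rooted tree with at least two leaves, all of depth $r+2$, is
  isomorphic to $T_q$ for some $q\in\cQ$.
\end{lemma}

\begin{proof}
  List the leaves as $\lambda_0,\dots,\lambda_m$ in depth-first order. For
  $1\le i\le m$, let $j_i\in\{1,\dots,r+2\}$ be the level of the lowest common
  ancestor of $\lambda_{i-1}$ and $\lambda_i$. Put
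  \[
    y_0=bba\,,\qquad x_i=a^{j_i}ba^i\,,\qquad y_i=y_{i-1}\,x_i\,y_{i-1}\,.
  \]
  In $y_i$, the factor $bb$ occurs only at the beginning of the copies of
  $y_0$ produced by this recursion. In particular, $bbb$ does not occur. The
  factor $ba^ibb$ occurs exactly once in $y_i$, since it marks the end of a
  copy of $x_i$.

  We claim that the borders of $y_i$ are exactly $\varepsilon,y_0,\dots,y_i$.
  This is clear for $i=0$. Let $i>0$, and suppose $z$ is a border with
  $|y_{i-1}|<|z|<|y_i|$. As a suffix of $y_i$, the word $z$ ends in $bba$. As
  a prefix of $y_i$, it must therefore extend beyond $y_{i-1}x_ibb$, so it
  contains $ba^ibb$. The two occurrences of $z$ give two occurrences of this
  factor, a contradiction. Hence the proper borders of $y_i$ are the borders
  of $y_{i-1}$, and the claim follows by induction.

  Let $u=y_m$. The overlaps of $(u,u)$ are $k_0=0$ and $k_i=|y_{i-1}|$ for
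  $1\le i\le m+1$. Put $p_i=(u,u,k_i)$. Since $O(u,ubbb)=\{0,1,2\}$, the
  element $q=(u,ubbb,2)$ satisfies $X_q=\{p_0,\dots,p_{m+1}\}$. For $j\ge1$,
  the word $a^jb$ follows $k_i$ in $u$ if and only if $1\le i\le m$ and
  $j=j_i$. By Lemma~\ref{L-merge}, we have $p_m\sim_0p_{m+1}$ and, for
  $i<i'\le m$,
  \[
    p_i\sim_hp_{i'}\quad\Longleftrightarrow\quad
    \max(j_{i+1},\dots,j_{i'})\le h\,.
  \]
  The condition on the right says that $\lambda_i$ and $\lambda_{i'}$ have the
  same ancestor of level~$h$. Thus $T_q$ is isomorphic to the given tree.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-theory}]
  Let $\psi$ be a sentence of $\Omega$ whose types are at most $r$, where
  $r\ge1$. For $0\le i\le r$, we assign to each node of level $i+1$ a
  \emph{value} in $D_i$. A node of level $1$ has value $0$ if it has exactly
  one child, and value $1$ otherwise. The value of a node of higher level is
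  the set of all $d$ that are the value of at least two of its children. For
  $p\in X_q$, let $\val_i(p)$ be the value of the node of level $i+1$ that
  contains~$p$. Call $q$ \emph{full} if $\val_i\colon X_q\to D_i$ is
  surjective for all $i\le r$.

  Full elements exist. Indeed, every $d\in D_i$ is the value of the root of
  some tree with all leaves at depth $i+1$. This is clear for $i=0$. For a
  nonempty set $d$, take two subtrees for each member of $d$, and for the
  empty set take a single subtree. Now attach one tree for each $d\in D_r$ to
  a common root. Since $D_i\in D_{i+1}$, downward induction shows that all
  members of $D_i$ occur as values, for each $i\le r$. Lemma~\ref{L-trees}
  provides a full element.

  The set $X_q$ and the relations $\sim_h$ are first-order definable in the
  Cayley graph. In the following formulas, $0\le i<r$ and all quantifiers
  range over $X_q$:
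  \begin{align*}
    \one(p)&:=\exists z\,(z\sim_1p\wedge z\not\sim_0p)\,,\\
    \eq_0(p,p')&:=\one(p)\leftrightarrow\one(p')\,,\\
    \mem_i(p,p')&:=\exists z\,\exists z'\,\bigl(z\sim_{i+2}p'\wedge
        z'\sim_{i+2}p'\wedge z\not\sim_{i+1}z'\\
       &\hspace{7em}{}\wedge\eq_i(z,p)\wedge\eq_i(z',p)\bigr)\,,\\
    \eq_{i+1}(p,p')&:=\forall z\,
        \bigl(\mem_i(z,p)\leftrightarrow\mem_i(z,p')\bigr)\,.
  \end{align*}
  The first formula expresses $\val_0(p)=1$. Every member of $\val_{i+1}(p)$
  has the form $\val_i(z)$. Hence, by induction, $\eq_i(p,p')$ expresses
  $\val_i(p)=\val_i(p')$, and $\mem_i(p,p')$ expresses
  $\val_i(p)\in\val_{i+1}(p')$.

  Let $\full(q)$ be the conjunction of $\exists p\,\one(p)$,
  $\exists p\,\neg\one(p)$, and, for all $i<r$, the two formulas
  \begin{gather*}
    \exists p\,\forall z\,\neg\mem_i(z,p)\,,\\
    \forall p\,\forall z'\,\exists p'\,\forall z\,
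      \bigl(\mem_i(z,p')\leftrightarrow(\mem_i(z,p)\vee\eq_i(z,z'))\bigr)\,.
  \end{gather*}
  These say that the image of $\val_{i+1}$ contains the empty set and is
  closed under adding a member from the image of $\val_i$. Since all $D_i$ are
  finite, $\full(q)$ holds if and only if $q$ is full.

  Finally, obtain $\psi^*(q)$ from $\psi$ as follows. All variables range over
  $X_q$. An atom $x^i\in y^{i+1}$ is replaced by $\mem_i(x^i,y^{i+1})$. The
  atom $1\in x^1$ is replaced by $\exists z\,(\one(z)\wedge\mem_0(z,x^1))$,
  and $0\in x^1$ is treated likewise with $\neg\one(z)$. If $q$ is full, then
  $\psi^*(q)$ holds if and only if $\psi$ is true. Thus $\psi$ is true if and
  only if the Cayley graph satisfies $\exists q\,(\full(q)\wedge\psi^*(q))$.
  This sentence can be computed from $\psi$ in elementary time. So an
  elementary decision procedure for the Cayley graph would give one for
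  $\Omega$.\qed
\end{proof}

\noindent
It remains open whether $\cQ$ has any automatic presentation. The function
$\amb$ alone cannot decide this. The words $y_n$ in the proof of
Prop.~\ref{P-amb}(1) have length $2^{n+1}-1$, so part (2) of that proposition
is optimal up to a constant factor in the exponent. Moreover, exponential
distortion does occur in automatic presentations of other Cayley graphs, as
the binary numerals show. By Theorem~\ref{T-main}, a positive answer would
require an encoding that compresses nested repetitions of depth $m$, and not
merely blocks of equal letters, into $O(m)$ symbols.

\end{document}
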